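\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\BC}{\mathbb{C}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\smap}{\mathcal{S}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bt}{\boxtimes}
\newcommand{\g}{\gamma}
\newcommand{\rev}{\mathrm{rev}}
\newcommand{\un}{\mathrm{un}}
\newcommand{\SL}{\mathrm{SL}_2(\BZ)}
\newcommand{\Vs}{\operatorname{Vec}}
\newcommand{\svec}{\operatorname{sVec}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\Rep}{\operatorname{Rep}}
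\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\FSexp}{\operatorname{FSexp}}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{question}[thm]{Question}

\title{Total central charges and Witt groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Witt group; Higher Gauss sum; Gapless edge; Vertex operator algebra}

\begin{document}

\begin{abstract}
The higher central charges of a modular category obstruct gapped edges, but they have finite order and do not measure how large a gapless edge must be. We prove that the Witt class bounds the total central charge $c_L+c_R$ of every rational edge from below. Each coordinate of the torsion-free part of the Witt group is at most an explicit multiple of $c_L+c_R$, and the constants are asymptotically optimal. Consequently, a Witt class with a rational edge has infinite order if and only if the central charge needed for its $n^{th}$ power grows linearly in $n$. The same method gives an analogue of Minkowski's bound for the finite groups and fusion categories acting on a rational conformal field theory, which is sharp for every prime power exponent.
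\end{abstract}

\maketitle

\section{Introduction}

An even lattice of signature $(n_+,n_-)$ determines a metric group $(G,q)$, its discriminant form, and the Gauss sum of $(G,q)$ constrains the lattice in two ways. By Milgram's formula, the phase of the Gauss sum determines $n_+-n_-$ modulo $8$. Its modulus $\sqrt{|G|}$ bounds $n_++n_-$ from below, because $G$ is generated by $n_++n_-$ elements.

In the categorical setting, metric groups are replaced by modular categories, and lattices by the conformal field theories on the edge of a topological phase. The numbers $n_\pm$ become the left and right central charges $c_L$ and $c_R$. The first constraint is well understood: the phase of the Gauss sum determines $c_L-c_R$ modulo $8$. It is an invariant of the class of the category in the Witt group $\WW$ of \cite{DMNO}, and this class is trivial exactly when there is a gapped edge. Ng, Schopieray and Wang \cite{NSW} found further invariants, the higher central charges. Ng, Rowell, Wang and Zhang \cite{NRWZ} expressed them through a signature and assembled them into a homomorphism $\Psi$ on the pseudounitary Witt group $\WW_\un$. These invariants detect many torsion classes \cite{NRWZ,RRW}, and they account for edges that are forced to be gapless although $c_L=c_R$ \cite{Levin,KKOSS}.

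However, every value of $\Psi$ has finite order, whereas $\WW$ modulo torsion is a free abelian group of infinite rank \cite{DNO}. The coordinates $m_\PP:\WW\to\BZ$ of this free group are indexed by certain simple categories $\PP$, and the higher central charges cannot bound any of them. It is natural to ask whether they have a quantitative effect on the edge. A minimal total central charge has recently been proposed in physics as a diagnostic for ungappable edges \cite{LLAM}, but we know of no lower bound for it in the literature that grows with the Witt class. This paper proves such a bound for rational edges.

Let $V$ and $W$ be strongly rational vertex operator algebras whose non-vacuum simple modules have positive conformal weights, and let $\CC_V$, $\CC_W$ be their module categories. For $w\in\WW_\un$, let $\|w\|$ be the infimum of $c_V+c_W$ over all such pairs with $[\CC_V][\CC_W]^{-1}=w$. Our main result, Theorem \ref{thm:main}, states that
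\[
\sum_{\PP:\ p^{e+1}\nmid\, \FSexp(\PP)} |m_\PP(w)|\; v\!\left(\frac{\dim(\PP)}{2}\right)\ \le\ \left(e+\frac1{p-1}\right)\|w\|
\]
for every prime $p$, every $e\ge1$, and every valuation $v$ on $\overline{\BQ}$ with $v(p)=1$. Here $\FSexp$ denotes the Frobenius-Schur exponent. It follows that $\|w^n\|$ grows at least linearly for every class $w$ of infinite order (Corollary \ref{cor:linear}). For example, all higher central charges of $20k$ copies of the Fibonacci category are trivial, and yet every rational edge in this Witt class has $c_L+c_R\ge 8k$. The unitary minimal models show that the constant in the inequality cannot be improved by a fixed factor (Proposition \ref{prop:vir}).

The main result is deduced from an estimate for the denominators of the higher Gauss sums of a modular category in terms of $c_L+c_R$ (Theorem \ref{thm:gauss}). This estimate involves only the exponent of the bulk category, and not the conductors of $V$ and $W$, which can be arbitrarily large. For this reason it also applies to symmetries. We show in Theorem \ref{thm:sym} that a fusion category $\cA$ of exponent $N$ acting on a rational conformal field theory satisfies
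\[
\dim(\cA)\ \Big|\ \Big(N\prod_{p\mid N}p^{1/(p-1)}\Big)^{(c_L+c_R)/2}.
\]
This resembles Minkowski's bound for finite subgroups of $\mathrm{GL}_n(\BQ)$ (cf. \cite{Serre}), and equality occurs for every prime power $N$. In particular, a non-anomalous symmetry $(\BZ/2)^n$ requires $c_L+c_R\ge n$. The closest earlier results that we know are the theorem of Dong and Mason \cite{DM}, that the effective central charge bounds the rank of the Lie algebra $V_1$, and the bounds for transitions between symmetry protected phases in \cite{VMP,CG}.

The proof has two ingredients. The first is that a modular form with integral expansion at infinity has bounded denominators at the other cusps. Estimates of this kind are due to Deligne and Rapoport \cite[VII.3.20]{DR} and Conrad \cite[Appendix B]{BDP} (see also \cite{CNS}), and we give an elementary proof of the version we need. Characters are turned into holomorphic forms by a power of the discriminant function, as in \cite{DM}. This much suffices for a purely chiral edge, and that case is not the point of the paper. The Witt group and the symmetry bounds require both chiralities, and then the partition function is not holomorphic. The second ingredient removes this difficulty: we evaluate the right-moving characters at $\ell z$ instead of $-\bar z$, where $\ell\equiv-1$ modulo all the conductors. The level grows without control, but the weight is unchanged, and the estimate depends only on the weight and the bulk exponent. The fact that $z\mapsto\ell z$ acts on characters as a Galois conjugation underlies the Hecke operators of Harvey and Wu \cite{HW} (cf. \cite{Bantay}).

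Our results concern rational edges only. They also do not decide whether the quantum group categories generate $\WW_\un$, as asked in \cite{DMNO}.

Section 2 collects the facts we use about modular categories, Witt groups and vertex operator algebras. Section 3 treats denominators of modular forms, and Section 4 applies this to higher Gauss sums. The bounds on symmetries are proved in Section 5, and the results on the Witt group in Section 6.

For nonzero algebraic numbers $x$ and $y$, we write $x\mid y$ if $y/x$ is an algebraic integer. For a positive integer $N$ we set
\[
R(N):=N\prod_{p\mid N}p^{1/(p-1)},
\]
so that $R(1)=1$, and $M\mid N$ implies $R(M)\mid R(N)$. We write $\fs=\mat0{-1}10$, $\ft=\mat1101$ and $q=e^{2\pi i z}$, and $n(\g)$ denotes the lower left entry of $\g\in\SL$.

\section{Preliminaries}

\subsection{Modular categories and modular representations}
We keep the conventions of \cite{NRWZ}. Except in the definition of the Witt groups, all fusion categories are pseudounitary and carry the spherical structure with positive dimensions. The dimensions $d_X$ of the simple objects are nonzero totally real algebraic integers, and the Drinfeld center satisfies $\dim(\ZZ(\cA))=\dim(\cA)^2$ \cite{ENO}.

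The Frobenius-Schur exponent $\FSexp(\cA)$ is the order of the twist of $\ZZ(\cA)$. It equals the order of the T-matrix if $\cA$ is modular, and the exponent of $G$ if $\cA$ is $\Rep(G)$ or $\Vs_G$ \cite{NS07}. If $N=\FSexp(\cA)$, then $\dim(\cA)$ lies in the $N^{th}$ cyclotomic field \cite[Proposition 5.7]{NS10}.

Let $\DD$ be modular. Its higher Gauss sums are $\tau_n(\DD)=\sum_{X\in\Irr(\DD)}d_X^2\theta_X^n$, and $\tau_1(\DD)=\xi_1(\DD)\sqrt{\dim(\DD)}$ for a root of unity $\xi_1(\DD)$. For any $c\in\BQ$ with $e^{2\pi ic/8}=\xi_1(\DD)$, the assignments
\[
\rho_{\DD,c}(\fs)=S/\sqrt{\dim(\DD)},\qquad \rho_{\DD,c}(\ft)=e^{-2\pi ic/24}\,T
\]
define a unitary representation of $\SL$. Its kernel is a congruence subgroup \cite[Theorem II]{DLN}.

\begin{lem}\label{lem:monomial}
Let $N=\FSexp(\DD)$ and $\g\in\Gamma_0(N)$. Then every entry of $\rho_{\DD,c}(\g)$ is zero or a root of unity.
\end{lem}

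\begin{proof}
Let $m$ be the level of $\rho=\rho_{\DD,c}$, which is a multiple of $N$. Choose an integer $a$ coprime to $m$ and congruent modulo $N$ to the upper left entry of $\g$, and let $ab\equiv1\pmod m$. The matrix $\delta=\ft^a\fs\ft^b\fs\ft^a\fs^{-1}$ is congruent to $\mat a00b$ modulo $m$, and $\rho(\delta)$ is a signed permutation matrix by \cite[Theorem II]{DLN}. We can write $\g=\delta\,\ft^j\g_1$ with $\g_1\in\Gamma(N)$. By \cite[Theorem 6.8]{NS10}, $\rho(\g_1)$ is a scalar, and it is a root of unity since $\rho$ has finite image.
\end{proof}

\subsection{Condensation}
If $A$ is a connected \'etale algebra in a modular category $\BB$, then the category $\BB_A^0$ of local modules is again modular and pseudounitary. We call any category equivalent to some $\BB_A^0$ a \emph{condensation} of $\BB$. The following facts are standard.

\begin{itemize}
\item[(C1)] Let $\DD=\BB_A^0$, and set $B_{M,Z}=\dim\Hom_\BB(Z,M)$ for $M\in\Irr(\DD)$ and $Z\in\Irr(\BB)$. Then $B_{M,\one}=\delta_{M,A}$, $\xi_1(\DD)=\xi_1(\BB)$, and
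\[
B\,\rho_{\BB,c}(\g)=\rho_{\DD,c}(\g)\,B\qquad(\g\in\SL)
\]
\cite[Theorems 4.1 and 4.5]{KO}. In particular, $\FSexp(\DD)\mid\FSexp(\BB)$.
\item[(C2)] Condensation is transitive, and it is compatible with Deligne products and with reversing the braiding \cite[Section 3]{DMNO}.
\item[(C3)] If $\cA$ is a fusion subcategory of $\mathcal F$, then $\ZZ(\cA)$ is a condensation of $\ZZ(\mathcal F)$ \cite[Theorem 4.10]{DMNO}.
\item[(C4)] We have $\ZZ(\BB_A)\simeq\BB\bt(\BB_A^0)^\rev$ \cite[Corollary 3.30]{DMNO}. Thus $\ZZ(\BB)\simeq\BB\bt\BB^\rev$, and $\ZZ(\BB_A)\simeq\BB$ if $A$ is Lagrangian.
\end{itemize}

\subsection{The Witt groups $\WW$ and $s\WW$}\label{sub:witt}
Let $\WW$ and $s\WW$ be the Witt groups of non-degenerate and of slightly degenerate braided fusion categories, and let $\WW_\un\subset\WW$ consist of the classes with a pseudounitary representative. A braided fusion category is \emph{completely anisotropic} if its only connected \'etale algebra is $\one$. A slightly degenerate category is \emph{s-simple} if it is not pointed and no fusion subcategory lies strictly between its M\"uger center $\svec$ and the whole category. We use three structural results, from \cite[Theorem 5.13]{DMNO} and \cite[Theorems 4.13 and 5.5, Proposition 5.18]{DNO}.

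\begin{itemize}
\item[(W1)] Each class in $\WW$ or $s\WW$ has a unique completely anisotropic representative. It is obtained from any representative by taking local modules over a maximal connected \'etale algebra.
\item[(W2)] A completely anisotropic slightly degenerate category is a product over $\svec$ of a pointed subcategory and finitely many s-simple subcategories.
\item[(W3)] Let $\Sigma$ contain one category from each pair $\{\PP,\PP^\rev\}$ of completely anisotropic s-simple categories with $\PP\not\simeq\PP^\rev$. The classes of the members of $\Sigma$ form a basis of $s\WW$ modulo torsion.
\end{itemize}

The homomorphism $\smap:\WW\to s\WW$, $[\CC]\mapsto[\CC\bt\svec]$, has finite kernel \cite{DNO}. For $\PP\in\Sigma$, let $m_\PP(w)\in\BZ$ be the coefficient of $[\PP]$ in $\smap(w)$. Pointed classes and classes with $\PP\simeq\PP^\rev$ are torsion. So, in the factorization (W2) of the representative of $\smap(w)$, the integer $m_\PP(w)$ is the number of factors $\PP$ minus the number of factors $\PP^\rev$. If $w\in\WW_\un$, all these factors are pseudounitary.

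Let $\PP$ be slightly degenerate, with transparent fermion $f$. Tensoring with $f$ permutes $\Irr(\PP)$ without fixed points, so
\begin{equation}\label{eq:half}
\dim(\PP)/2=\sum_{X\in\Irr(\PP)/f}d_X^2
\end{equation}
is an algebraic integer. The product $\PP_1\bt_{\svec}\PP_2$ is the category of modules over the \'etale algebra $\one\oplus(f\bt f)$ in $\PP_1\bt\PP_2$. Hence $\dim(\PP)/2$ is multiplicative for this product. Moreover, the center of the product is a condensation of $\ZZ(\PP_1)\bt\ZZ(\PP_2)$ \cite[Theorem 3.20]{DMNO}, so (C1) gives
\begin{equation}\label{eq:exp}
\FSexp(\PP_1\bt_{\svec}\PP_2)\ \big|\ \operatorname{lcm}\big(\FSexp(\PP_1),\FSexp(\PP_2)\big).
\end{equation}

\subsection{Vertex operator algebras}
A vertex operator algebra $V$ is \emph{strongly rational} if it is simple, self-dual, of CFT type, rational and $C_2$-cofinite. Its modules then form a modular category $\CC_V$ \cite{Huang}, and its central charge $c_V$ and conformal weights are rational \cite{DLM}. We call $V$ \emph{positive} if it is strongly rational and every simple module other than $V$ has positive conformal weight. In this case $c_V\ge0$ \cite{DM}. The trivial algebra $\BC$ is positive. So is a tensor product of positive algebras, and $\CC_{V\otimes W}\simeq\CC_V\bt\CC_W$.

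For positive $V$, the characters of the simple modules have the form
\begin{equation}\label{eq:char}
\chi_X(z)=q^{-c_V/24}\big(\delta_{X,\one}+\text{positive powers of $q$ with integer coefficients}\big).
\end{equation}
By \cite{Zhu} and \cite{DLN}, they satisfy $\chi_X(\g z)=\sum_Y\rho_V(\g)_{X,Y}\chi_Y(z)$ for a representation $\rho_V$ with congruence kernel. Here $\rho_V(\fs)$ is a multiple of the S-matrix of $\CC_V$, and $\rho_V(\ft)=e^{-2\pi ic_V/24}T$. Letting $y\to\infty$ in the positive function $\chi_X(i/y)$ shows that the nonzero number $\rho_V(\fs)_{X,\one}$ is positive. Hence $\CC_V$ is pseudounitary and $\rho_V=\rho_{\CC_V,c_V}$.

\section{Denominators of modular forms at the cusps}

For a modular form $g$ of weight $k$, we write $g|\g$ for the weight $k$ action of $\g\in\SL$, and $a_0(g|\g)$ for the constant term of its $q$-expansion. Let $\Delta=q\prod_{n\ge1}(1-q^n)^{24}$. Throughout this section $L\ge2$ is an integer, and
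\[
R_\g:=R\big(L/\gcd(L,n(\g))\big).
\]

\begin{lem}\label{lem:unit}
There is a modular form $U$ for $\Gamma_0(L)$, of positive weight $\kappa\in12\BZ$ and without zeros on the upper half plane, such that:
\begin{itemize}
\item[(a)] $U$ is invertible in $\BZ((q))$;
\item[(b)] if $\g\notin\Gamma_0(L)$, then $U|\g$ is a power series in $q^{1/L}$ with constant term $R_\g^{-\kappa}$.
\end{itemize}
\end{lem}

\begin{proof}
Let $r$ be the product of the primes dividing $L$, let $\mu$ be the M\"obius function, and put
\[
U(z)=\prod_{t\mid r}\Delta(Lz/t)^{L\mu(t)r/t}.
\]
It transforms under $\Gamma_0(L)$ with weight $\kappa=12L\prod_{p\mid L}(p-1)$, it has no zeros, and (a) is clear.

Fix $\g$ and write $n=n(\g)$. For $d\mid L$ and $\delta=\gcd(d,n)$, we have $\mat d001\g\in\SL\mat{\delta}{j}{0}{d/\delta}$ for some integer $j$. Hence
\[
\Delta(dz)\big|\g=(d/\delta)^{-12}\,\Delta\!\left(\frac{\delta z+j}{d/\delta}\right).
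\]
The leading term of this series is $(d/\delta)^{-12}q^{\delta^2/d}$ times an $L^{th}$ root of unity. The roots of unity disappear from $U|\g$, because all exponents in $U$ are multiples of $L$. The order of $U|\g$ in $q$ is
\[
r\sum_{t\mid r}\mu(t)\gcd(L/t,n)^2=r\prod_{p^e\| L}\big(\gcd(p^e,n)^2-\gcd(p^{e-1},n)^2\big).
\]
This is positive if $L\mid n$, and zero otherwise.

Let $M=L/\gcd(L,n)$. For $d=L/t$ we have $d/\delta=M/\gcd(M,t)$, so the leading coefficient of $U|\g$ is $\prod_{t\mid r}(M/\gcd(M,t))^{-12L\mu(t)r/t}$. If $p^a\|M$ with $a\ge1$, then $p$ occurs in this product with exponent
\[
-12L\Big(a\sum_{t\mid r}\mu(t)\frac rt-\sum_{p\mid t\mid r}\mu(t)\frac rt\Big)=-\kappa\Big(a+\frac1{p-1}\Big).
\]
No other prime occurs, and (b) follows.
\end{proof}

\begin{prop}\label{prop:denom}
Let $g$ be a holomorphic modular form of weight $k$ for $\Gamma(m)$, where $L\mid m$, and let $\OO$ be the ring of integers of a number field. Suppose that $g|\g\in\OO[[q^{1/m}]]$ for all $\g\in\Gamma_0(L)$. Then $R_\g^k\,a_0(g|\g)$ is an algebraic integer for every $\g\in\SL$.
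\end{prop}

\begin{proof}
The functions $f=g^\kappa/U^k$ and $u=\Delta^{\kappa/12}/U$ have weight zero for $\Gamma(m)$ and are holomorphic on the upper half plane. Divide a set of representatives of $\Gamma(m)\backslash\SL$ into the part $I$ lying in $\Gamma_0(L)$ and the rest $J$. For $\g\in I$ the assertion holds by hypothesis, and Lemma \ref{lem:unit} (a) shows that $f|\g$ and $u|\g$ lie in $\OO((q^{1/m}))$. For $\g\in J$, Lemma \ref{lem:unit} (b) gives
\[
f|\g=x_\g+\cdots,\qquad u|\g=R_\g^\kappa\, q^{\kappa/12}+\cdots,\qquad\text{where } x_\g=\big(R_\g^k\,a_0(g|\g)\big)^\kappa
\]
and the dots stand for higher powers of $q$. It suffices to show that each $x_\g$ is an algebraic integer.

For $i\ge0$, the trace $P_i=\sum_{\g\in I\cup J}(uf^i)|\g$ is a polynomial in the $j$-function. The terms with $\g\in J$ contain only positive powers of $q$, so the coefficients of the non-positive powers of $q$ in $P_i$ lie in $\OO$. Since $j\in q^{-1}+\BZ[[q]]$, it follows that $P_i\in\OO[j]$. Thus all coefficients of $P_i$ lie in $\OO$. Subtracting the terms with $\g\in I$ and taking the coefficient of $q^{\kappa/12}$, we obtain
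\begin{equation}\label{eq:powers}
\sum_{\g\in J}R_\g^\kappa\,x_\g^i\in\OO\qquad\text{for all } i\ge0.
\end{equation}

Let $x$ be one of the $x_\g$. Choose a polynomial $Q\in\BC[X]$ with $Q(x)=1$ that vanishes at every $x_\g\ne x$, and let $\lambda>0$ be the sum of the $R_\g^\kappa$ with $x_\g=x$. Then $\lambda x^i=\sum_{\g\in J}R_\g^\kappa Q(x_\g)x_\g^i$. By \eqref{eq:powers}, this number lies in the $\OO$-module generated by the coefficients of $Q$, for every $i$. Hence $\BZ[x]$ is a finitely generated abelian group, and $x$ is an algebraic integer.
\end{proof}

\section{Higher Gauss sums and edges}

The next definition follows the description of non-chiral edges in \cite{KZ}.

\begin{defn}
An \emph{edge} of a modular category $\DD$ is a pair $(V,W)$ of positive vertex operator algebras such that $\DD$ is a condensation of $\CC_V\bt\CC_W^\rev$. Its \emph{total central charge} is $c_V+c_W$.
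\end{defn}

By (C2), an edge of $\DD$ is also an edge of every condensation of $\DD$.

\begin{thm}\label{thm:gauss}
Let $\DD$ be a modular category with an edge of total central charge $c$, and let $N=\FSexp(\DD)$. Then for every integer $n$,
\[
R\!\left(\frac{N}{\gcd(N,n)}\right)^{c/2}\cdot\frac{\tau_n(\DD)}{\dim(\DD)}
\]
is an algebraic integer. In particular, $\dim(\DD)\mid R(N)^c$.
\end{thm}

\begin{proof}
Let $(V,W)$ be the edge, and write $\BB=\CC_V\bt\CC_W^\rev$ and $\DD=\BB_A^0$. We have $\rho_{\BB,c_V-c_W}=\rho_V\otimes\overline{\rho_W}$. Put $\rho=\rho_{\DD,c_V-c_W}$. Choose a multiple $m\ge3$ of $N$ such that $\rho_V$ and $\rho_W$ are trivial on $\Gamma(m)$, and set
\[
\ell=m-1,\qquad L=N\ell.
\]

\textbf{Step 1.} We construct holomorphic functions that transform according to $\rho$ under $\Gamma_0(\ell)$. Let $\g=\mat abud\in\Gamma_0(\ell)$. Then $\ell\cdot\g z=\g'(\ell z)$, where
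\[
\g'=\begin{pmatrix}a&\ell b\\ u/\ell&d\end{pmatrix}\equiv\begin{pmatrix}a&-b\\-u&d\end{pmatrix}=:\tilde\g\pmod m.
\]
The automorphism $\g\mapsto\tilde\g$ of $\SL$ inverts both $\fs$ and $\ft$. The matrices $\rho_W(\fs)$ and $\rho_W(\ft)$ are symmetric and unitary, so complex conjugation inverts them as well. Therefore
\[
\rho_W(\g')=\rho_W(\tilde\g)=\overline{\rho_W(\g)}.
\]
It follows that the vector with entries $\chi_X(z)\chi_Y(\ell z)$, for $X\in\Irr(\CC_V)$ and $Y\in\Irr(\CC_W)$, transforms under $\Gamma_0(\ell)$ by $\rho_V\otimes\overline{\rho_W}$. For $M\in\Irr(\DD)$, define
\[
F_M(z)=\sum_{X,Y}B_{M,X\bt Y}\,\chi_X(z)\chi_Y(\ell z).
\]
By (C1) and \eqref{eq:char},
\begin{gather}
F_M(\g z)=\sum_{M'}\rho(\g)_{M,M'}F_{M'}(z)\qquad\text{for }\g\in\Gamma_0(\ell),\label{eq:F1}\\
F_M=q^{-(c_V+\ell c_W)/24}\big(\delta_{M,A}+\text{positive powers with integer coefficients}\big).\label{eq:F2}
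\end{gather}

\textbf{Step 2.} Choose $h\ge1$ such that $hc_V/24$ and $hc_W/24$ are integers, and let
\[
E(z)=\Delta(z)^{hc_V/24}\Delta(\ell z)^{hc_W/24},\qquad g=F_A^h\,E.
\]
By \eqref{eq:char}, any product $\chi_{X_1}\cdots\chi_{X_h}\Delta^{hc_V/24}$ is bounded at every cusp, so it is a holomorphic modular form of weight $hc_V/2$ for $\Gamma(m)$. The same holds for $W$. Now $g$ is a sum of terms $g_1(z)g_2(\ell z)$, where $g_1$ and $g_2$ are such products for $V$ and $W$. Hence $g$ is a holomorphic modular form for $\Gamma(m\ell)$ of weight
\[
k=hc/2.
\]

\textbf{Step 3.} The form $E$ is invariant under $\Gamma_0(\ell)$. So \eqref{eq:F1} and \eqref{eq:F2} give, for $\g\in\Gamma_0(\ell)$,
\begin{equation}\label{eq:gslash}
g|\g=\Big(\sum_M\rho(\g)_{A,M}F_M\Big)^hE,\qquad a_0(g|\g)=\rho(\g)_{A,A}^{\,h}.
\end{equation}
If $\g\in\Gamma_0(L)$, then $\g$ lies in both $\Gamma_0(\ell)$ and $\Gamma_0(N)$. By Lemma \ref{lem:monomial} and the finiteness of the image of $\rho$, the coefficients of all these $g|\g$ lie in the ring of integers of one cyclotomic field. Thus Proposition \ref{prop:denom} applies to $g$.

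We apply it at $\g=\mat10{n\ell}1=\fs\,\ft^{-n\ell}\fs^{-1}\in\Gamma_0(\ell)$. Here $R_\g=R(N/\gcd(N,n))$. The algebra $A$ is the unit object of $\DD$, and $-\ell\equiv1\pmod N$. Hence, for some root of unity $\omega$,
\[
\rho(\g)_{A,A}=\frac{\omega}{\dim(\DD)}\sum_Md_M^2\,\theta_M^{-n\ell}=\omega\,\frac{\tau_n(\DD)}{\dim(\DD)}.
\]
By \eqref{eq:gslash} and Proposition \ref{prop:denom}, the $h^{th}$ power of $R_\g^{c/2}\tau_n(\DD)/\dim(\DD)$ is an algebraic integer. This proves the first assertion. The second is the case $n=1$, because $\tau_1(\DD)=\xi_1(\DD)\sqrt{\dim(\DD)}$.
\end{proof}

Since the theorem allows both chiralities, it can be applied to Drinfeld centers. This lets us isolate any subcategory of $\DD$, whatever the exponent of the rest may be.

\begin{cor}\label{cor:sub}
Let $\DD$ be a modular category with an edge of total central charge $c$. Then every fusion subcategory $\cA\subseteq\DD$ satisfies
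\[
\dim(\cA)\mid R(\FSexp(\cA))^c.
\]
\end{cor}

\begin{proof}
Let $(V,W)$ be the edge. By (C2) and (C4), $(V\otimes W,W\otimes V)$ is an edge of $\ZZ(\DD)\simeq\DD\bt\DD^\rev$, of total central charge $2c$. By (C3), it is also an edge of $\ZZ(\cA)$. This category has dimension $\dim(\cA)^2$ and exponent $\FSexp(\cA)$, so the claim follows from Theorem \ref{thm:gauss}.
\end{proof}

The following lemma converts divisibility into bounds on size.

\begin{lem}\label{lem:size}
Let $\cA$ be a fusion category with $\FSexp(\cA)=N$. Suppose that $\dim(\cA)\mid R(N)^x$ for a rational number $x\ge0$. Then
\[
|\Irr(\cA)|\le R(N)^x\qquad\text{and}\qquad\dim(\cA)\le R(N)^{x\varphi(N)}.
\]
For given $N$ and bounded $x$ there are only finitely many such $\cA$ up to equivalence.
\end{lem}

\begin{proof}
For a totally positive algebraic number $\alpha$, let $\mathrm{M}(\alpha)$ be the geometric mean of its conjugates. Some power of $R(N)^x$ is a rational integer, so taking norms gives $\mathrm{M}(\dim(\cA))\le R(N)^x$. The geometric mean is superadditive, and $\mathrm{M}(d_X^2)\ge1$ for each simple $X$. Hence $|\Irr(\cA)|\le\mathrm{M}(\dim(\cA))$.

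The number $\dim(\cA)$ has at most $\varphi(N)$ conjugates, and each is at least $1$. This gives the second inequality. Finally, there are finitely many fusion rings of bounded Frobenius-Perron dimension, and each has finitely many categorifications by Ocneanu rigidity \cite{ENO}.
\end{proof}

\section{Symmetries of rational conformal field theories}

By a \emph{rational conformal field theory} we mean a triple $(V,W,A)$, where $V$ and $W$ are positive and $A$ is a Lagrangian algebra in $\BB=\CC_V\bt\CC_W^\rev$. We do not require $V$ and $W$ to be the full chiral algebras of the theory. The topological defect lines commuting with $V$ and $W$ form the fusion category $\BB_A$. We say that $\cA$ \emph{acts} on the theory if it is equivalent to a fusion subcategory of $\BB_A$. A faithful non-anomalous action of a finite group $G$ is the case $\cA=\Vs_G$.

\begin{thm}\label{thm:sym}
\begin{itemize}
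\item[(a)] If a fusion category $\cA$ of exponent $N$ acts on $(V,W,A)$, then
\[
\dim(\cA)\mid R(N)^{(c_V+c_W)/2}\qquad\text{and}\qquad|\Irr(\cA)|\le R(N)^{(c_V+c_W)/2}.
\]
In particular, only finitely many fusion categories of a given exponent act on rational conformal field theories of bounded total central charge.
\item[(b)] Let $G$ be a finite group of automorphisms of a simple vertex operator algebra $V$, and suppose that $V^G$ is positive. If $G$ has exponent $N$, then $|G|$ divides $R(N)^{c_V}$.
\end{itemize}
\end{thm}

\begin{proof}
(a) By (C3) and (C4), $\ZZ(\cA)$ is a condensation of $\ZZ(\BB_A)\simeq\BB$. So $(V,W)$ is an edge of $\ZZ(\cA)$, and we apply Theorem \ref{thm:gauss} and Lemma \ref{lem:size}.

(b) The $V^G$-modules occurring in $V$ span a fusion subcategory of $\CC_{V^G}$ equivalent to $\Rep(G)$ \cite{McRae}. Apply Corollary \ref{cor:sub} to the edge $(V^G,\BC)$ of $\CC_{V^G}$.
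\end{proof}

\begin{prop}\label{prop:sharp}
For every prime power $N=p^e>1$, there are $V$ and $G$ as in Theorem \ref{thm:sym} (b) with $|G|=R(N)^{c_V}$. Equality also occurs with exponent $N$ in the dimension bounds of Theorems \ref{thm:gauss} and \ref{thm:sym} (a).
\end{prop}

\begin{proof}
Let $V=V_Q$ be the vertex operator algebra of the root lattice $Q=A_{p-1}$. It has central charge $p-1$, and $\mathrm{PGL}_p(\BC)$ acts on it faithfully. Let $H$ be the $p^e$-torsion subgroup of the diagonal torus, let $\pi$ be the class of a cyclic permutation matrix, and put $G=H\rtimes\langle\pi\rangle$. For diagonal $x$ and $p\nmid i$, the power $(x\pi^i)^p$ is represented by a scalar matrix. Hence $G$ has exponent $p^e$, and
\[
|G|=p^{e(p-1)+1}=R(p^e)^{p-1}.
\]

It remains to check that $V^G$ is positive. We have $V^H=V_{p^eQ}$, and $\pi$ acts on it by a lift of a fixed-point-free isometry of order $p$. The cyclic orbifold $V^G=(V^H)^{\langle\pi\rangle}$ is strongly rational \cite{Miyamoto,CM}. Each of its simple modules is contained in a simple $\pi^i$-twisted $V^H$-module for some $i$ \cite{DRX}. For $p\nmid i$, these twisted modules have conformal weight $(p^2-1)/24p>0$ (cf. \cite{BK}). In the untwisted modules, all weights are positive except on the vacuum line. So $V^G$ is positive.

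Finally, by (C4) the pair $(V^G,V^G)$ carries a Lagrangian algebra whose category of modules is $\CC_{V^G}\supseteq\Rep(G)$. Thus $\cA=\Rep(G)$ and $\DD=\ZZ(\Rep(G))$ give equality in the other two bounds.
\end{proof}

\begin{remark}
Since $R(2)=4$, a non-anomalous action of $G=(\BZ/2)^n$ requires $c_V+c_W\ge n$, and $n$ copies of the Ising model attain this bound. Verresen, Moessner and Pollmann \cite{VMP} conjectured that a transition from a trivial phase to a symmetry protected phase with $d$-dimensional edge modes has central charge at least $\log_2d$. Here $d$ is the dimension of an irreducible projective representation of $G$, so $d^2\le|G|$. Theorem \ref{thm:sym} therefore gives their inequality whenever $G$ is an elementary abelian $2$-group and the critical theory is rational, with $c_V=c_W$ and a faithful non-anomalous action of $G$.
\end{remark}

\section{The central charge norm on $\WW_\un$}

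An edge can be combined with a gapped domain wall, which replaces the bulk by a Witt equivalent category. The least possible total central charge is therefore attached to a Witt class. (See \cite{MR} for Witt equivalence of vertex operator algebras.)

\begin{defn}
The \emph{central charge norm} of $w\in\WW_\un$ is
\[
\|w\|=\inf\big\{c_V+c_W \ \big|\ V,W\text{ positive},\ [\CC_V][\CC_W]^{-1}=w\big\}\in[0,\infty].
\]
\end{defn}

Exchanging $V$ and $W$, and taking tensor products, we see that $\|w^{-1}\|=\|w\|$ and $\|ww'\|\le\|w\|+\|w'\|$. The norm is finite on the subgroup generated by the module categories of affine vertex operator algebras at positive integral levels.

\subsection{Lower bounds}
For $w\in\WW_\un$, let $\CC_w$ be its completely anisotropic representative.

\begin{prop}\label{prop:northcott}
If $N=\FSexp(\CC_w)$, then $|\Irr(\CC_w)|\le R(N)^{\|w\|}$. For given $N$ and $C$, only finitely many classes $w$ satisfy $\FSexp(\CC_w)=N$ and $\|w\|\le C$.
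\end{prop}

\begin{proof}
By (W1), any pair $(V,W)$ with $[\CC_V][\CC_W]^{-1}=w$ is an edge of $\CC_w$. Both claims follow from Theorem \ref{thm:gauss} and Lemma \ref{lem:size}, since a fusion category has only finitely many braidings \cite{ENO}.
\end{proof}

We now prove the main theorem, which bounds each coordinate of $w$ independently of the exponents of the other factors.

\begin{thm}\label{thm:main}
Let $w\in\WW_\un$. Let $p$ be a prime, $e\ge1$ an integer, and $v$ a valuation on $\overline\BQ$ with $v(p)=1$. Then
\[
\sum_{\PP}|m_\PP(w)|\;v\!\left(\frac{\dim(\PP)}2\right)\le\left(e+\frac1{p-1}\right)\|w\|,
\]
where the sum runs over the pseudounitary $\PP\in\Sigma$ with $p^{e+1}\nmid\FSexp(\PP)$. All terms of the sum are nonnegative.
\end{thm}

\begin{proof}
The terms are nonnegative by \eqref{eq:half}. Denote the sum by $\Lambda(w)$, and let $V$, $W$ be positive with $[\CC_V][\CC_W]^{-1}=w$. Put $\BB=\CC_V\bt\CC_W^\rev$, and choose a maximal connected \'etale algebra $A$ in $\BB\bt\svec$. By (W1), $\KK=(\BB\bt\svec)_A^0$ is the completely anisotropic representative of $\smap(w)$.

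Let $\II$ be the module category of the Virasoro algebra $L(\frac12,0)$, which is positive. It contains $\svec$, so $\KK$ is a fusion subcategory of the modular category $\DD=(\BB\bt\II)_A^0$. The pair $(V\otimes L(\frac12,0),W)$ is an edge of $\DD$, of total central charge $c_V+c_W+\frac12$.

Factor $\KK$ as in (W2), and let $\PP_1,\dots,\PP_s$ be those s-simple factors whose exponent is not divisible by $p^{e+1}$. The categories $\PP$ and $\PP^\rev$ have the same dimension and exponent. So the description of $m_\PP(w)$ in Section \ref{sub:witt} gives
\[
\Lambda(w)\le\sum_{i=1}^sv(\dim(\PP_i)/2).
\]
If $s\ge1$, let $\cA=\PP_1\bt_{\svec}\cdots\bt_{\svec}\PP_s\subseteq\DD$. Then $\dim(\cA)=2\prod_i(\dim(\PP_i)/2)$, and $p^{e+1}\nmid\FSexp(\cA)$ by \eqref{eq:exp}. Thus $v(R(\FSexp(\cA)))\le e+\frac1{p-1}$, and Corollary \ref{cor:sub} yields
\[
\Lambda(w)\le v(\dim(\cA))\le\left(e+\frac1{p-1}\right)\left(c_V+c_W+\frac12\right).
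\]
The resulting bound on $\Lambda(w)$ is trivial if $s=0$.

Now apply this bound to the pair $(V^{\otimes n},W^{\otimes n})$, which represents $w^n$. Since $\Lambda(w^n)=n\Lambda(w)$, dividing by $n$ and letting $n\to\infty$ removes the term $\frac12$. Taking the infimum over $(V,W)$ completes the proof.
\end{proof}

\begin{cor}\label{cor:linear}
If $w\in\WW_\un$ has infinite order, then there is a constant $\alpha>0$ with $\|w^n\|\ge\alpha n$ for all $n\ge1$. Hence a class $w$ with $\|w\|<\infty$ has finite order if and only if $\|w^n\|/n\to0$.
\end{cor}

\begin{proof}
The kernel of $\smap$ is finite, so (W3) gives some $\PP\in\Sigma$ with $m_\PP(w)\ne0$. As $\PP$ is not pointed, the sum \eqref{eq:half} has at least two terms, one of which is $1$. Every conjugate of $\dim(\PP)/2$ is therefore greater than $1$, and this algebraic integer is not a unit. Choose $p$ and $v$ with $v(\dim(\PP)/2)>0$, and $e\ge1$ with $p^{e+1}\nmid\FSexp(\PP)$. Theorem \ref{thm:main}, applied to $w^n$, proves the first claim with
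\[
\alpha=\frac{|m_\PP(w)|\,v(\dim(\PP)/2)}{e+1/(p-1)}.
\]
If $w$ has finite order and $\|w\|<\infty$, then $\|w^n\|$ is bounded.
\end{proof}

\subsection{The minimal models}
Let $p\ge5$ be a prime, and let $\QQ_p$ be the subcategory of integer spins in $\mathfrak{su}(2)_{p-2}$. It is a simple, non-pointed, completely anisotropic modular category, and $\mathfrak{su}(2)_{p-2}$ is the product of $\QQ_p$ and a pointed category \cite[Section 5.5]{DNO}. The order of $\xi_1(\QQ_p)$ is divisible by $p$, so $\QQ_p\not\simeq\QQ_p^\rev$. We may therefore take $\PP_p:=\QQ_p\bt\svec$ to be a member of $\Sigma$. Let $w_p$ be the Witt class of the unitary minimal model $L(c_p,0)$, where $c_p=1-\frac6{p(p+1)}$.

\begin{prop}\label{prop:vir}
For every $w\in\WW_\un$ we have $\|w\|\ge(1-\frac3p)\,|m_{\PP_p}(w)|$. Moreover, for all $n\ge1$,
\[
\Big(1-\frac3p\Big)n\ \le\ \|w_p^n\|\ \le\ \Big(1-\frac6{p(p+1)}\Big)n.
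\]
\end{prop}

\begin{proof}
We have $\FSexp(\PP_p)=2p$ and $\dim(\PP_p)/2=p/(2\sin(\pi/p))^2$. The latter number has valuation $(p-3)/(p-1)$ at $p$. The first claim is thus Theorem \ref{thm:main} with $e=1$.

The coset construction gives
\[
w_p=[\mathfrak{su}(2)_{p-2}]\,[\mathfrak{su}(2)_1]\,[\mathfrak{su}(2)_{p-1}]^{-1}
\]
\cite[Section 6.4]{DMNO}. The twists of the last two categories have order prime to $p$, and this property is preserved by tensoring with $\svec$ and by taking local modules. Since $\PP_p$ has a twist of order $p$, these two categories do not contribute to $m_{\PP_p}$. Hence $m_{\PP_p}(w_p^n)=n$, which proves the lower bound. The pair $(L(c_p,0)^{\otimes n},\BC)$ gives the upper bound.
\end{proof}

The ratio of the two bounds tends to $1$ as $p\to\infty$, so Theorem \ref{thm:main} is asymptotically sharp.

\begin{remark}
The category $\QQ_5$ is the Fibonacci category, and $\xi_1(\QQ_5)$ has order $20$. By \cite[Section 4]{NRWZ}, the kernel of $\Psi$ consists of the classes with trivial first central charge and trivial signature. So $[\QQ_5]^{20k}\in\ker(\Psi)$ for all $k\ge1$, while Proposition \ref{prop:vir} gives $\|[\QQ_5]^{20k}\|\ge8k$.
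\end{remark}

Corollary \ref{cor:linear} says nothing about the size of the norm on torsion classes. Consider the square roots of Ising classes $\CC_r=\mathfrak{so}(2r+1)_{2r+1}$ studied in \cite{NRWZ}, with $r=p$ an odd prime. By the formulas of \cite[Section 5]{NRWZ}, $\CC_p$ has exponent $32p$, and $\dim(\CC_p)$ has valuation $(p+1)/2$ at $p$. Theorem \ref{thm:gauss} thus gives $\|[\CC_p]\|\ge(p^2-1)/2p$ whenever $\CC_p$ is completely anisotropic. This suggests the first of our two closing questions.

\begin{question}
How fast does $\|[\CC_r]\|$ grow with $r$? The evident upper bound is $(2r+1)^2/4$.
\end{question}

\begin{question}
Does Corollary \ref{cor:linear} remain true if one allows unitary edge theories with discrete spectrum that are not rational?
\end{question}

\end{document}
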